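\documentclass[12pt]{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\sH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\MM}{\mathbb M}
\newcommand{\Fb}{\mathcal F_{\mathrm b}}
\newcommand{\Phigt}{\widetilde\Phi_{\mathrm g}}
\newcommand{\Wt}{\widetilde W}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
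\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{\sc Maximal domains of holomorphy for the ground state and energy of bosonic quadratic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Imura, Izumi, Matsuzawa and Sasaki showed that the ground state of a bosonic quadratic Hamiltonian and its energy are holomorphic in the coupling constant as long as an accretivity condition holds. We replace this condition by necessary and sufficient ones, and we weaken the trace class assumptions. The ground state can be continued along a path if and only if an explicit operator, which is affine in the interaction and its adjoint, remains invertible. For the Pauli--Fierz model in the dipole approximation with a harmonic potential, we determine both maximal domains and both radii of convergence. This proves a conjecture of the same authors. In this model the radius for the ground state is always strictly smaller than the radius for the energy.
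\end{abstract}

\tableofcontents

\section{Introduction}
The convergence of a perturbation series is decided by singularities at complex values of the coupling constant. For massless quantum fields even their absence near the origin is hard to prove, because the ground state energy is not an isolated point of the spectrum and the theory of \cite{Kato} does not apply. Renormalization group methods yield analyticity at weak coupling \cite{GH,HH}, but they do not locate the singularities.

More can be expected for bosonic quadratic Hamiltonians, which are diagonalized by Bogoliubov transformations \cite{NNS,Der,MSU}. For the class studied in \cite{MSU}, the ground state and its energy are expressed through $(T^2+W)^{1/2}$, where $T$ is the one-particle energy and $W$ describes the interaction. Imura, Izumi, Matsuzawa and Sasaki \cite[Theorems 3.2 and 4.5]{IIMS} proved that both are holomorphic in a parameter $z$, provided that $W(z)$ and $F(z)=\overline{T^{-1}W(z)T^{-1}}$ are holomorphic in the trace norm and
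\begin{equation}\label{C6}
 \Re(1+F(z))\ge\delta(z)>0 .
\end{equation}
In two of their models this gives the true radius of convergence. For the third, the dipole Pauli--Fierz model with a harmonic potential, it gives a lower bound $Q$. They conjectured that both radii are finite and strictly larger than $Q$ \cite[Conjecture 5.10]{IIMS}.

In this paper we find the conditions that should take the place of \eqref{C6}. For the energy, the condition is that $1+F(z)$ is invertible and $T^2+W(z)$ has no spectrum on $(-\infty,0)$. The ground state requires more, since it must stay in the Fock space. We show that its only obstruction is the set $\Sigma$ of those $z$ for which
\begin{equation}\label{introB}
 1+T^2(T^2-\partial_s^2)^{-1}\big(1_{s>0}\,F(z)+1_{s<0}\,F(z)^*\big)
\end{equation}
is not invertible on the space of square integrable functions of $s\in\RR$ with values in the one-particle space. The ground state continues along every path that avoids $\Sigma$, and along no path that meets it. For this we only need $F(z)$ to be Hilbert--Schmidt, and $W(z)$ may be unbounded. The Hilbert--Schmidt condition corresponds to the one used at real coupling in \cite{NNS}.

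The form of \eqref{introB} is suggested by the Euclidean picture, in which the squared norm of the ground state is a Gaussian integral with coupling $z$ at positive times and $\bar z$ at negative times. Our proofs do not use functional integrals. They combine the resolvent integrals of \cite{IIMS} with the splitting of a covariance into a Dirichlet part and a reflected part, which is familiar from reflection positivity \cite{GJ}. For finitely many modes, the loss of normalizability of non-Hermitian Gaussian vacua was studied in \cite{GR}, and the continuation of the eigenvalues of coupled oscillators in \cite{BFHKB}. Formulas for oscillator energies as integrals of a logarithm are classical; see \cite{FLO,Ingold}, and \cite{HS} for a related formula in the Pauli--Fierz model.

We then return to the three models of \cite{IIMS}. For the harmonic Pauli--Fierz model we compute the radius $Q_\Phi$ of the ground state and the radius $Q_E$ of the energy, and we obtain
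\[
 Q<Q_\Phi<Q_E<\infty .
\]
We also give a scalar equation for $\Sigma$ in this model. For the other two models, the second one taken at zero total momentum, the maximal domains are slit planes.

Section \ref{sec:model} recalls the model and two facts on squeezed states. Section \ref{sec:E} treats the energy, and Section \ref{sec:GS} contains the main theorem, on the ground state. The applications are in Section \ref{sec:ex}. A Wiener--Hopf computation needed there is carried out in Appendix \ref{app}.

\section{Definition of the Model}\label{sec:model}
Throughout, $T$ is an injective non-negative self-adjoint operator on a separable complex Hilbert space $\sH$, and $J$ is a conjugation with $JTJ=T$. For a bounded operator $A$ we put $A^{\mathrm T}=JA^*J$ and $\Re A=(A+A^*)/2$. We write $A\gg0$ if $A\ge\delta$ for some $\delta>0$. ``Invertible'' means boundedly invertible. The Schatten classes are $\cS_p$, with norms $\|\cdot\|_p$, and $\cS_\infty$ is the space of compact operators. We use the standard fact that a locally bounded $\cS_p$-valued function with holomorphic matrix elements is holomorphic.

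On the boson Fock space $\Fb(\sH)$, with vacuum $\Omega$ and Segal field $\Phi_{\mathrm S}$, consider
\begin{equation}\label{H}
 H=d\Gamma_{\mathrm b}(T)+\frac12\sum_{n}\lambda_n\Phi_{\mathrm S}(g_n)^2 ,\qquad\lambda_n\in\RR,\quad Jg_n=g_n .
\end{equation}
The associated one-particle operators are
\[
 W=\sum_n\lambda_n\kb{T^{1/2}g_n}{T^{1/2}g_n},\qquad
 F=\sum_n\lambda_n\kb{T^{-1/2}g_n}{T^{-1/2}g_n}.
\]
Identify $\cS_2$ with $\sH\otimes\sH$ by $\kb{u}{Jv}\mapsto u\otimes v$. For $K\in\cS_2$, let $\Delta^*(K)$ be the operator that creates the two-particle state $K$, so that $\Delta^*(\kb u{Jv})=A^*(u)A^*(v)$. The squeezed state
\[
 \Psi(K)\coloneqq\sum_{n=0}^\infty\frac{(-1)^n}{2^nn!}\,\Delta^*(K)^n\Omega
\]
always makes sense as a sequence of $2n$-particle vectors. If $K=K^{\mathrm T}$, its two-particle component is $-2^{-1/2}K$.

\begin{Theorem}[{\cite{MSU}; see \cite[Section 2]{IIMS}}]\label{thm:MSU}
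Suppose that $g_n\in\dom(T^{1/2})\cap\dom(T^{-1/2})$, that $\sum_n|\lambda_n|\|T^{\pm1/2}g_n\|^2<\infty$ for both signs, and that $1+F\gg0$. Put $S=(T^2+W)^{1/2}$. Then $H$ has a unique ground state, with energy $E=\frac12\tr\overline{(S-T)}$. Normalized by $\langle\Omega,\Phigt\rangle=1$, it is
\[
 \Phigt=\Psi(K_1),\qquad K_1=K_4(1+K_4)^{-1},\qquad K_4=\tfrac12\,\overline{T^{-1/2}(S-T)T^{-1/2}} .
\]
\end{Theorem}

We need two known properties of squeezed states; see \cite[(4.36)]{Rui} and \cite[Theorems C.1 and C.3]{IIMS}.
\begin{itemize}
\item[(S1)] If $K=K^{\mathrm T}\in\cS_2$ and $\|K\|<1$, then $\|\Psi(K)\|^2=\det(1-K^*K)^{-1/2}$.
\item[(S2)] If $K(z)$ is holomorphic in $\cS_2$ and $\|K(z)\|<1$, then $\Psi(K(z))$ belongs to $\Fb(\sH)$ and is holomorphic.
\end{itemize}

\section{Holomorphy of the Ground State Energy}\label{sec:E}
We regard $F$, rather than $W$, as the given object. Put
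\[
 R_t=(T^2+t^2)^{-1},\qquad N_t=TR_t^{1/2}\quad(t>0),\qquad N_0=1,\qquad N_\infty=0 .
\]
The contractions $N_t$ are strongly continuous on $[0,\infty]$. Let $U\subset\CC$ be a domain, that is, a non-empty connected open set. For an operator-valued function $F$ on $U$ we write $\Wt_t(z)=N_tF(z)N_t$. The following conditions will be used.
\begin{itemize}
\item[(A1)] $F:U\to\cS_\infty$ is holomorphic.
\item[(A2)] $\int_0^\infty\|\Wt_t(z)\|_1\,dt$ is finite and locally bounded on $U$.
\item[(A3)] $F:U\to\cS_2$ is holomorphic.
\item[(A4)] $F(z)^{\mathrm T}=F(z)$ for all $z\in U$.
\end{itemize}
Conditions (C1)--(C5) of \cite{IIMS} require $W(z)$ and $F(z)$ to be holomorphic in $\cS_1$, and their (C6) is \eqref{C6}. In that setting $\|\Wt_t\|_1\le\min\{\|F\|_1,t^{-2}\|W\|_1\}$, so (A1)--(A3) hold. For \eqref{H}, the integral in (A2) is at most $\frac\pi2\sum_n|\lambda_n|\|g_n\|^2$. Condition (A4) follows from the identity theorem whenever $F(z)$ comes from Hamiltonians \eqref{H} on a real interval.

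For $F\in\cS_\infty$ let $L=T(1+F)T$, on its natural domain. In the setting of \cite{IIMS} this is $T^2+W$. For $t>0$ we have
\begin{equation}\label{L}
 L+t^2=R_t^{-1/2}(1+N_tFN_t)R_t^{-1/2}.
\end{equation}
Define
\[
 \cO=\{F\in\cS_\infty\mid 1+N_tFN_t\text{ is invertible for all }t\ge0\},\qquad
 U_E=\{z\in U\mid F(z)\in\cO\}.
\]
By \eqref{L}, $F\in\cO$ if and only if $1+F$ is invertible and $\spec(L)\cap(-\infty,0)=\emptyset$.

The map $(F,t)\mapsto N_tFN_t$ is norm continuous on $\cS_\infty\times[0,\infty]$. Hence $\cO$ is open, and $(1+N_tFN_t)^{-1}$ is bounded uniformly in $t$ and locally uniformly in $F\in\cO$. The same holds for $(1+N_t^2F)^{-1}=1-N_t(1+N_tFN_t)^{-1}N_tF$.

For $z\in U_E$ we set
\begin{equation}\label{X}
 X(z)=\frac2\pi\int_0^\infty R_t^{1/2}\Wt_t(z)(1+\Wt_t(z))^{-1}R_t^{1/2}\,t^2dt,\qquad E(z)=\frac12\tr X(z).
\end{equation}
Under (C1)--(C6) one has $U_E=U$ and $X(z)=\overline{S(z)-T}$, by Lemma 3.3 and the proof of Theorem 3.2 in \cite{IIMS}. Thus $E(z)$ is the energy considered there. Our result on it reads as follows.

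\begin{Theorem}\label{thm:E}
Assume (A1) and (A2), and suppose that $U_E\ne\emptyset$.
\begin{enumerate}
\item[\rm(1)] The map $X:U_E\to\cS_1$ is holomorphic, and $(T+X(z))^2=T(1+F(z))T$. The function $E$ is holomorphic on $U_E$, and
\begin{equation}\label{logdet}
 E(z)=\frac1{2\pi}\int_0^\infty\log\det(1+\Wt_t(z))\,dt ,
\end{equation}
where the logarithm is continuous in $t$ and vanishes at $t=\infty$.
\item[\rm(2)] The set $U\setminus U_E$ has Lebesgue measure zero. If $V\subset U$ is open and $E|_{V\cap U_E}$ extends holomorphically to $V$, then $V\subset U_E$.
\end{enumerate}
\end{Theorem}

We shall repeatedly use the following truncation. Let $\chi_n=1_{[1/n,n]}(T)$ and $\sH_n=\chi_n\sH$. For $F\in\cO$ put $F_n=\chi_nF\chi_n$ and $L_n=T(1+F_n)T$. Then $F_n\to F$ in norm, so $F_n\in\cO$ for large $n$. On $\sH_n$ the operators $T$, $T^{-1}$ and $L_n$ are bounded, and the spectrum of $L_n$ avoids $(-\infty,0]$. Let $\sqrt{L_n}$ be the principal square root on $\sH_n$, and let it be $T$ on $\sH_n^\perp$. The formula $\sqrt A=\frac2\pi\int_0^\infty A(A+t^2)^{-1}dt$ and \eqref{L} give
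\begin{equation}\label{root}
\begin{split}
 \sqrt{L_n}-T&=\frac2\pi\int_0^\infty\big(R_t-(L_n+t^2)^{-1}\big)\,t^2dt\\
 &=\frac2\pi\int_0^\infty TR_t\,F_n(1+N_t^2F_n)^{-1}\,TR_t\,t^2dt .
\end{split}
\end{equation}

\begin{Lemma}\label{lem:dense}
Assume (A1) and $U_E\neq\emptyset$. Let $V\subset U$ be open. If $1+\Wt_t(z)$ is invertible for all $z\in V$ and all $t$ in a dense subset of $(0,\infty)$, then $V\subset U_E$.
\end{Lemma}
\begin{proof}
Fix $z_0\in V$ and $t_0\ge0$. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, $1+\Wt_{t_0}(z)$ is invertible outside a discrete subset of $U$. Choose a closed disc in $V$, centered at $z_0$, whose boundary misses this subset. Let $t_k\to t_0$ within the dense set. For large $k$, the functions $(1+\Wt_{t_k}(z))^{-1}$ are uniformly bounded on the boundary circle. By the maximum principle they are uniformly bounded at $z_0$. Since $\Wt_{t_k}(z_0)\to\Wt_{t_0}(z_0)$ in norm, $1+\Wt_{t_0}(z_0)$ is invertible.
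\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
(1) For $0<s\le t$ we have $\Wt_t=C\Wt_sC$ with the contraction $C=(T^2+s^2)^{1/2}R_t^{1/2}$. Hence $\|\Wt_t\|_1\le t^{-1}\int_0^\infty\|\Wt_s\|_1ds$. It follows that for $t>0$ the operator $\Wt_t(z)$ is holomorphic in $z$ and jointly $C^1$ in $(z,t)$, with values in $\cS_1$, and that
\[
 \partial_t\Wt_t=-t(R_t\Wt_t+\Wt_tR_t).
\]
Since $\|tR_t^{1/2}\|\le1$, the trace norm of the integrand in \eqref{X} is at most a constant times $\|\Wt_t(z)\|_1$, locally uniformly on $U_E$. So $X$ is locally bounded in $\cS_1$. Its matrix elements are holomorphic by the theorems of Fubini and Morera.

Fix $z\in U_E$, and let $X_n$ be the operator \eqref{X} formed with $F_n$. By \eqref{root}, $T+X_n=\sqrt{L_n}$, and $X_n\to X$ in $\cS_1$ by dominated convergence. For large $t$ we may therefore let $n\to\infty$ in
\[
 (T+X_n+it)^{-1}(T+X_n-it)^{-1}=R_t^{1/2}(1+N_tF_nN_t)^{-1}R_t^{1/2}.
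\]
This gives $((T+X)^2+t^2)^{-1}=(L+t^2)^{-1}$, so $(T+X)^2=L$.

Put $D(z,t)=\det(1+\Wt_t(z))$. Then $\partial_t\log D=-2t\tr\big(R_t\Wt_t(1+\Wt_t)^{-1}\big)$. Hence $E=-\frac1{2\pi}\int_0^\infty t\,\partial_t\log D\,dt$, and the integral converges absolutely. Fubini's theorem turns this into \eqref{logdet}.

(2) For each $t>0$, the function $D(\cdot,t)$ does not vanish identically. So every zero $(z,t)$ of $D$ satisfies $\partial_z^{k-1}D=0\neq\partial_z^kD$ for some $k\ge1$. By the implicit function theorem, the zeros are covered by countably many $C^1$ curves $t\mapsto(z(t),t)$. Moreover, $1+F(z)$ is invertible outside a discrete set. Thus $U\setminus U_E$ is a null set.

Let $\widetilde E$ be the extension to $V$, and let $z_0\in V\cap U_E$. For almost every $r<\dist(z_0,\CC\setminus V)$, almost every point of the circle $|z-z_0|=r$ lies in $U_E$. For such $r$, consider
\[
 m(t)=\frac1{2\pi}\int_0^{2\pi}\log|D(z_0+re^{i\phi},t)|\,d\phi-\log|D(z_0,t)| .
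\]
By Jensen's formula $m(t)\ge0$, with equality only if $D(\cdot,t)$ has no zero in $|z-z_0|<r$. Since $\log|D|\le\|\Wt_t\|_1$, condition (A2) allows us to interchange the integrals over $t$ and $\phi$. Then \eqref{logdet} and the mean value property of $\Re\widetilde E$ yield $\int_0^\infty m(t)\,dt=0$. Hence $m(t)=0$ for almost every $t$, and the disc $|z-z_0|<r$ lies in $U_E$ by Lemma \ref{lem:dense}. These discs cover $V$, because $U_E$ is dense.
\end{proof}

\begin{Remark}\label{rem:sheet}
Part (2) concerns $E$ as a function on all of $V\cap U_E$. A single germ of $E$ may continue through $U\setminus U_E$ to another branch. For instance, if $\sH=\CC$, $T=1$ and $1+F(z)=e^{2z}$, then $E(z)=\frac12(\pm e^z-1)$ on alternate horizontal strips. We shall see that the ground state has no such continuations.
\end{Remark}

\section{Holomorphy of the Ground State}\label{sec:GS}
\subsection{Definition of \texorpdfstring{$K_1(z)$}{K1(z)} and the main theorem}
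Let $\cK=L^2((0,\infty),dt;\sH)$, and let $\cN$ be multiplication by $N_t^2$ on $\cK$. Operators on $\sH$ act on $\cK$ pointwise. Define $P:\sH\to\cK$ by
\[
 (Pu)(t)=\frac2{\sqrt\pi}\,t\,T^{1/2}R_tu .
\]
Since $\int_0^\infty t^2\lambda(\lambda^2+t^2)^{-2}dt=\pi/4$ for $\lambda>0$, the map $P$ is an isometry. The same integral gives $\|P^*F\|_2=\|F\|_2$ for $F\in\cS_2$. By approximation, $P^*F:\cK\to\sH$ is compact for every $F\in\cS_\infty$.

For $F\in\cO$ the operator $1+\cN F$ is invertible, and we set
\begin{equation}\label{K4}
 K_4(F)=\tfrac14P^*F(1+\cN F)^{-1}P,\qquad G(F)=1+2K_4(F).
\end{equation}
These operators are norm holomorphic in $F\in\cO$, and $K_4$ is holomorphic as a map from $\cO\cap\cS_2$ to $\cS_2$. The set $\cO$ is invariant under adjoints and transposes, and $K_4$ commutes with both operations. By \eqref{root},
\begin{equation}\label{Gn}
 G(F_n)=T^{-1/2}\sqrt{L_n}\,T^{-1/2}\ \text{ on }\sH_n,\qquad G(F_n)=1\ \text{ on }\sH_n^\perp .
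\end{equation}
Under (C1)--(C6), $K_4(F)$ is the operator $\frac12(I_1-I_2)$ in the proof of \cite[Theorem 4.1]{IIMS}. It therefore agrees with the $K_4$ of that paper and of Theorem \ref{thm:MSU}.

Write $G(z)=G(F(z))$ and
\[
 U_\Phi=\{z\in U_E\mid\Re G(z)\gg0\}.
\]
For $z\in U_\Phi$ put $K_1=K_4(1+K_4)^{-1}=(G-1)(G+1)^{-1}$. Then
\begin{equation}\label{cayley}
 1-K_1^*K_1=4(G^*+1)^{-1}(\Re G)(G+1)^{-1},
\end{equation}
so $\|K_1(z)\|<1$. Under (A3) we define $\Phigt(z)=\Psi(K_1(z))$.

Finally, let $\mathsf N=T^2(T^2-\partial_s^2)^{-1}$ on $L^2(\RR,ds;\sH)$. This is the Fourier multiplier with symbol $N_{|t|}^2$, or convolution with $\frac12Te^{-|s|T}$. Put
\[
 \BB(z)=1+\mathsf N\big(1_{s>0}F(z)+1_{s<0}F(z)^*\big),\qquad
 \Sigma=\{z\in U\mid\BB(z)\text{ is not invertible}\}.
\]

\begin{Theorem}\label{thm:main}
Assume (A3).
\begin{enumerate}
\item[\rm(1)] The set $U_\Phi$ is open, and $\Phigt:U_\Phi\to\Fb(\sH)$ is holomorphic.
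\item[\rm(2)] If the closure of the numerical range of $1+F(z)$ is disjoint from $(-\infty,0]$, then $z\in U_\Phi$. In particular, \eqref{C6} implies $z\in U_\Phi$.
\item[\rm(3)] $U_\Phi$ is a union of connected components of $U\setminus\Sigma$.
\item[\rm(4)] Assume also (A4). Let $V\subset U$ be a domain, and let $V_0\subset V\cap U_\Phi$ be open and non-empty. Then $\Phigt|_{V_0}$ extends to a holomorphic function $V\to\Fb(\sH)$ if and only if $V\cap\Sigma=\emptyset$. In that case $V\subset U_\Phi$, and the extension is $\Phigt$.
\end{enumerate}
\end{Theorem}

Applying (4) to a chain of discs, or to a single disc, we obtain the following.

\begin{Corollary}\label{cor:main}
Assume (A3) and (A4), and let $z_0\in U_\Phi$. The germ of $\Phigt$ at $z_0$ can be continued analytically along a path in $U$ if and only if the path avoids $\Sigma$. If $U=\CC$, the radius of convergence of its Taylor series is $\dist(z_0,\Sigma)$.
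\end{Corollary}

\begin{Remark}
The class $\cS_2$ in (A3) cannot be replaced by a larger Schatten class. If $F$ commutes with $T$, then $G=(1+F)^{1/2}$, and $K_1$ is Hilbert--Schmidt only if $F$ is.
\end{Remark}

\subsection{Positivity of \texorpdfstring{$\Re G$}{Re G}}
The first lemma refines the use of the Heinz inequality in \cite[Lemma 4.4]{IIMS}. The additional ingredient is that the square root of an accretive operator has semi-angle at most $\pi/4$ \cite[Theorem V.3.35]{Kato}; the short argument is included.

\begin{Lemma}\label{lem:numrange}
Let $F\in\cS_\infty$. If the closure of the numerical range of $1+F$ is disjoint from $(-\infty,0]$, then $F\in\cO$ and $\Re G(F)\gg0$.
\end{Lemma}
\begin{proof}
The set $\CC\setminus(-\infty,0]$ is star-shaped with respect to $1$. So the convex hull of $1$ and the closed numerical range is a compact convex set that misses $(-\infty,0]$. By separation, there are $\delta>0$ and $|\theta|<\pi/2$ with
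\[
 \Re\big(e^{-i\theta}(1+F)\big)\ge\delta,\qquad\cos\theta\ge\delta .
\]
Since $1+N_tFN_t=(1-N_t^2)+N_t(1+F)N_t$, we get $\Re(e^{-i\theta}(1+N_tFN_t))\ge\delta$. Hence $F\in\cO$.

On $\sH_n$ put $L'=e^{-i\theta}L_n$, so that $\Re L'\ge\delta T^2$. Write
\[
 e^{-i\theta/2}\sqrt{L_n}=\sqrt{L'}=A_1+iA_2
\]
with $A_1,A_2$ self-adjoint. The operator $\sqrt{L'}=\frac2\pi\int_0^\infty(1+t^2L'^{-1})^{-1}dt$ is accretive, so $A_1\ge0$. Moreover $A_1^2-A_2^2=\Re L'\ge\delta T^2$. Operator monotonicity of the square root gives $A_1\ge\delta^{1/2}T$ and $A_1\ge|A_2|$. Therefore
\[
 \Re\sqrt{L_n}=A_1\cos\tfrac\theta2-A_2\sin\tfrac\theta2\ge\kappa T,\qquad
 \kappa=\delta^{1/2}\big(\cos\tfrac\theta2-|\sin\tfrac\theta2|\big)\in(0,1].
\]
By \eqref{Gn}, $\Re G(F_n)\ge\kappa$. Now let $n\to\infty$.
\end{proof}

\begin{Lemma}\label{lem:B}
Assume (A1). Then $\BB(z)$ is invertible if and only if $z\in U_E$ and $\Re G(z)$ is invertible.
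\end{Lemma}
\begin{proof}
Write $F=F(z)$. Map $u\in L^2(\RR;\sH)$ to the pair $(u(s),u(-s))_{s>0}$, and apply the sine transform $\sqrt{2/\pi}\int_0^\infty\sin(ts)\,(\cdot)\,ds$ to both entries. This identifies $L^2(\RR;\sH)$ with $\cK\oplus\cK$.

The Dirichlet kernel $\frac12T(e^{-|s-s'|T}-e^{-(s+s')T})$ on the half-line becomes $\cN$. The map $v\mapsto(2T)^{1/2}e^{-sT}v$ becomes $P$, so the kernel $\frac12Te^{-(s+s')T}$ becomes $\frac14PP^*$. Consequently
\begin{equation}\label{block}
 \BB(z)\cong\begin{pmatrix}1+\cN F&0\\0&1+\cN F^*\end{pmatrix}
 +\frac14\begin{pmatrix}P\\P\end{pmatrix}\begin{pmatrix}P^*F&P^*F^*\end{pmatrix},
\end{equation}
and the second term is compact.

Suppose that $F\notin\cO$. Then $(1+N_{t_0}^2F)v=0$ for some $t_0\ge0$ and some unit vector $v$. The unit vectors $u_k=k^{1/2}1_{[t_0,t_0+1/k]}v\in\cK$ tend weakly to zero, and $(1+\cN F)u_k\to0$. Hence $\BB(z)(u_k,0)\to0$, and $\BB(z)$ is not invertible.

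Suppose that $F\in\cO$. Then the first term of \eqref{block} is invertible. Recall that $1+AB$ is invertible if and only if $1+BA$ is. So $\BB(z)$ is invertible if and only if
\[
 1+\tfrac14P^*F(1+\cN F)^{-1}P+\tfrac14P^*F^*(1+\cN F^*)^{-1}P=1+K_4+K_4^*=\Re G(z)
\]
is invertible.
\end{proof}

\subsection{Maximality of the domain}
To prove (4), we must recover the resolvent of $L$ from $G$. Fix $t>0$ and put $C_t=T^{1/2}(T+t)^{-1/2}$. For any bounded operator $G$ with $\Re G\gg0$, define
\[
 B_t^\pm(G)=C_tGC_t\pm i(1-C_t^2),\qquad
 Y_t^\pm(G)=(T+t)^{-1/2}B_t^\pm(G)^{-1}(T+t)^{-1/2}.
\]
The inverse exists because, for small $\varepsilon>0$,
\[
 \Re\big(e^{\mp i\varepsilon}B_t^\pm(G)\big)=C_t\Re(e^{\mp i\varepsilon}G)C_t+(1-C_t^2)\sin\varepsilon\gg0 .
\]
Thus $Y_t^\pm(G)$ is norm holomorphic on the open set $\{\Re G\gg0\}$.

\begin{Lemma}\label{lem:factor}
If $F\in\cO$ and $\Re G(F)\gg0$, then for every $t>0$
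\begin{equation}\label{factor}
 R_t^{1/2}(1+N_tFN_t)^{-1}R_t^{1/2}=Y_t^+(G(F))\,Y_t^-(G(F)).
\end{equation}
\end{Lemma}
\begin{proof}
For large $n$ we have $\Re G(F_n)\gg0$, and \eqref{Gn} gives $Y_t^\pm(G(F_n))=(\sqrt{L_n}\pm it)^{-1}$. So for $F_n$ both sides equal $(L_n+t^2)^{-1}$. Both sides are norm continuous in $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from \eqref{K4}, \eqref{cayley} and (S2). Part (2) is Lemma \ref{lem:numrange}. By Lemma \ref{lem:B}, $\Re G(z)$ is a norm continuous family of invertible self-adjoint operators on $U\setminus\Sigma$. The condition $\Re G(z)\gg0$ is therefore open and closed there, and it fails or is undefined on $\Sigma$. This proves (3), and with it the ``if'' part of (4).

Conversely, let $\Xi:V\to\Fb(\sH)$ be holomorphic with $\Xi=\Phigt$ on $V_0$. We show that $V\subset U_\Phi$.

\emph{Step 1: $\Xi(z)$ is a squeezed state.} Write the two-particle component of $\Xi(z)$ as $-2^{-1/2}K(z)$. Then $K:V\to\cS_2$ is holomorphic and $K^{\mathrm T}=K$. By (A4) we have $K_1^{\mathrm T}=K_1$, so $K=K_1$ on $V_0$. Each component of $\Psi(K)$ is a continuous polynomial in $K$. By the identity theorem, $\Xi(z)=\Psi(K(z))$ on $V$.

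Suppose that $\|K(z)\|\ge1$ for some $z\in V$. For $0<r<\|K(z)\|^{-1}$, (S1) gives
\[
 (1-r^2\|K(z)\|^2)^{-1/2}\le\|\Psi(rK(z))\|^2\le\|\Xi(z)\|^2 .
\]
This fails as $r\uparrow\|K(z)\|^{-1}$. Hence $\|K(z)\|<1$ on $V$. The function $\widetilde G=(1+K)(1-K)^{-1}$ is thus holomorphic on $V$, satisfies $\Re\widetilde G\gg0$, and equals $G$ on $V_0$.

\emph{Step 2: $V\subset U_E$.} Fix $t>0$. By the analytic Fredholm theorem, $(1+\Wt_t(z))^{-1}$ is meromorphic on $V$. By Lemma \ref{lem:factor} and the identity theorem,
\[
 R_t^{1/2}(1+\Wt_t(z))^{-1}R_t^{1/2}=Y_t^+(\widetilde G(z))\,Y_t^-(\widetilde G(z))
\]
away from the poles. The right side is holomorphic on $V$. So every Laurent coefficient $A$ of negative index of $(1+\Wt_t(z))^{-1}$ satisfies $R_t^{1/2}AR_t^{1/2}=0$. Since $R_t^{1/2}$ is injective with dense range, $A=0$. There are thus no poles, and $1+\Wt_t(z)$ is invertible throughout $V$. Lemma \ref{lem:dense} supplies the remaining value $t=0$.

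\emph{Step 3: conclusion.} Now $G$ is defined and holomorphic on $V$, so $G=\widetilde G$ there. Hence $V\subset U_\Phi$ and $\Xi=\Phigt$. By (3), $V\cap\Sigma=\emptyset$.
\end{proof}

\section{Examples}\label{sec:ex}
In all examples $U=\CC$ and $F(0)=0$, and (A1)--(A4) hold.

\subsection{Linear coupling and the single pair interaction model}
Multiplying the whole interaction in \eqref{H} by a coupling constant leads to $F(z)=zF_0$.

\begin{Theorem}\label{thm:linear}
Let $F_0=F_0^*=F_0^{\mathrm T}\in\cS_2$ be non-zero, with $\int_0^\infty\|N_tF_0N_t\|_1dt<\infty$. For $F(z)=zF_0$ we have
\[
 U_E=U_\Phi=\CC\setminus\Sigma_0,\qquad\Sigma_0=\{x\in\RR\mid\inf\spec(1+xF_0)\le0\}.
\]
The Maclaurin series of $E$ and $\Phigt$ both have radius of convergence $\|F_0\|^{-1}$.
\end{Theorem}
\begin{proof}
If $z\notin\RR$, the numerical range of $1+zF_0$ lies on the line $1+z\RR$, which meets $\RR$ only at $1$. If $z\in\RR\setminus\Sigma_0$, then $1+zF_0\gg0$. In both cases $z\in U_\Phi$ by Theorem \ref{thm:main}(2).

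If $x\in\Sigma_0$, the continuous function $t\mapsto\inf\spec(1+xN_tF_0N_t)$ is non-positive at $t=0$ and tends to $1$. So it has a zero, and $x\notin U_E$.

We have $\dist(0,\Sigma_0)=\|F_0\|^{-1}$, and Corollary \ref{cor:main} gives the radius for $\Phigt$. For any disc $V$ centered at $0$, the set $V\setminus\Sigma_0$ is connected. If the series of $E$ converges on $V$, its sum therefore equals $E$ on $V\cap U_E$. Then $V\subset U_E$ by Theorem \ref{thm:E}(2).
\end{proof}

For the single pair interaction model, $F_0=\kb{T^{-1/2}g}{T^{-1/2}g}$. The half-plane of \cite[Theorem 5.3]{IIMS} is thus replaced by $\CC\setminus(-\infty,-\|T^{-1/2}g\|^{-2}]$.

\subsection{The Pauli--Fierz model with a harmonic potential}
Let $d\ge2$, and let $\hat\rho\ne0$ be real and spherically symmetric, with $\hat\rho,\,|k|^{-1}\hat\rho\in L^2(\RR^d)$. In the notation of \cite[Section 5.2]{IIMS}, the Hamiltonian is
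\begin{equation}\label{PF}
 H(q)=\frac1{2m_0}\big(\boldsymbol p-q\boldsymbol A(\boldsymbol 0)\big)^2+d\Gamma_{\mathrm b}(\hbar c|k|)+\frac12\sum_{j=1}^d\kappa_jx_j^2,\qquad\kappa_j>0 .
\end{equation}
It is shown there that a unitary transformation independent of $q$ brings it to the form \eqref{H}, up to an additive constant which we omit. The data are as follows. We have $\sH=\CC^d\oplus L^2(\RR^d\times\{1,\dots,d-1\})$ and $T=\diag(\nu_1,\dots,\nu_d)\oplus\hbar c|k|$, where $\nu_j=\hbar\sqrt{\kappa_j/m_0}$. Further,
\begin{equation}\label{FPF}
 F(z)=\sum_{j=1}^d\Big(z\kb{v_j}{\tau_j}+z\kb{\tau_j}{v_j}+z^2\kb{\tau_j}{\tau_j}\Big).
\end{equation}
Here $(v_j)$ is the standard basis of $\CC^d$, and $\tau_j=(m_0\epsilon_0c^2)^{-1/2}e_j^{(\lambda)}(k)|k|^{-1}\hat\rho(k)$ with polarization vectors $e^{(\lambda)}$. By spherical symmetry, $\langle\tau_i,N_t^2\tau_j\rangle=\delta_{ij}c_t$, where
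\[
 c_t=\frac{d-1}{d}\,\frac{\hbar^2}{m_0\epsilon_0}\int_{\RR^d}\frac{\hat\rho(k)^2\,dk}{(\hbar c|k|)^2+t^2}.
\]
The function $c_t$ is continuous and strictly decreasing on $[0,\infty)$, smooth for $t>0$, and $O(t^{-2})$ at infinity. The constant of \cite{IIMS} is $Q=c_0^{-1/2}$, and \eqref{C6} holds exactly for $|\Im z|<Q$.

Put $b_j(t)=t^2/(t^2+\nu_j^2)$ and
\[
 Q_{E,j}=\Big(\max_{t>0}b_j(t)c_t\Big)^{-1/2}.
\]
Let $Q_{\Phi,j}$ be the solution $y\in(0,Q_{E,j})$ of
\begin{equation}\label{QPhi}
 \int_0^\infty\frac{1-y^2c_t}{\nu_j^2+t^2(1-y^2c_t)}\,dt=0 .
\end{equation}
Lemma \ref{lem:imag} below shows that it exists and is unique. We write $Q_E$ and $Q_\Phi$ for these numbers at an index $j$ with the smallest $\nu_j$. The next theorem contains \cite[Conjecture 5.10]{IIMS}.

\begin{Theorem}\label{thm:PF}
For the Hamiltonian \eqref{PF} we have $Q<Q_\Phi<Q_E<\infty$.
\begin{enumerate}
\item[\rm(1)] $U_E=\CC\setminus\{iy\mid y\in\RR,\ |y|\ge Q_E\}$, and the Maclaurin series of the ground state energy has radius of convergence $Q_E$.
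\item[\rm(2)] The ground state is holomorphic on the strip $|\Im z|<Q_\Phi$, and its Maclaurin series has radius of convergence $Q_\Phi$.
\end{enumerate}
\end{Theorem}

We first reduce $\BB(z)$ to scalar operators. Let $\sfb_j$ and $\sfc$ be the Fourier multipliers on $L^2(\RR,ds)$ with symbols $b_j(t)$ and $c_{|t|}$. Then $\sfa_j=1-\sfb_j$ is convolution with $\frac12\nu_je^{-\nu_j|s|}$. Let $\sigma$ be multiplication by $\operatorname{sgn}s$. For $z=x+iy$ put $Z=x+iy\sigma$ and
\[
 \MM_j(z)=1+\sfc^{1/2}Z\sfb_jZ\sfc^{1/2}.
\]

\begin{Lemma}\label{lem:reduce}
We have $\det(1+\Wt_t(z))=\prod_j(1+z^2b_j(t)c_t)$. The operator $\BB(z)$ is invertible if and only if all $\MM_j(z)$ are invertible.
\end{Lemma}
\begin{proof}
Let $\Gamma:\CC^{2d}\to\sH$ have the columns $v_1,\tau_1,\dots,v_d,\tau_d$. Then
\[
 F(z)=\Gamma\bigoplus_j\begin{pmatrix}0&z\\z&z^2\end{pmatrix}\Gamma^*,\qquad
 \Gamma^*N_t^2\Gamma=\bigoplus_j\begin{pmatrix}1-b_j(t)&0\\0&c_t\end{pmatrix}.
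\]
The determinant formula follows from $\det(1+AB)=\det(1+BA)$. Since $F(z)^*=F(\bar z)$, the coefficient in $\BB(z)$ is \eqref{FPF} with $Z$ in place of $z$. Hence $\BB(z)$ is invertible if and only if all the operators
\[
 \begin{pmatrix}1&\sfa_jZ\\ \sfc Z&1+\sfc Z^2\end{pmatrix}
\]
are invertible. The Schur complement of the upper left entry is $1+\sfc Z\sfb_jZ$, which is invertible if and only if $\MM_j(z)$ is.
\end{proof}

\begin{Lemma}\label{lem:imag}
Equation \eqref{QPhi} has exactly one solution $Q_{\Phi,j}$ in $(0,Q_{E,j})$, and $Q_{\Phi,j}>Q$. For $0\le y<Q_{E,j}$, the operator $\MM_j(iy)$ is invertible if and only if $y\ne Q_{\Phi,j}$. For $0\le y<Q_{\Phi,j}$ we have $\MM_j(iy)\gg0$.
\end{Lemma}
\begin{proof}
We drop the index $j$. Let $\xi(s)=e^{-\nu|s|}$. The kernel of $\sfa$ shows that
\[
 \sigma\sfb\sigma=\sfb+\frac\nu2\big(\kb\xi\xi-\kb{\sigma\xi}{\sigma\xi}\big).
\]
For $0\le y<Q_{E}$ we have $1-y^2\sfb\sfc\gg0$. The operator $\MM(iy)=1-y^2\sfc^{1/2}\sigma\sfb\sigma\sfc^{1/2}$ preserves parity. On odd functions it is at least $1-y^2\sfb\sfc$. On even functions it equals
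\[
 1-y^2\sfb\sfc-\frac{\nu y^2}2\kb{\sfc^{1/2}\xi}{\sfc^{1/2}\xi}.
\]
Hence $\MM(iy)$ is invertible if and only if $\eta(y)\ne1$, and $\MM(iy)\gg0$ if $\eta(y)<1$, where
\[
 \eta(y)=\frac{\nu y^2}2\big\langle\xi,\sfc(1-y^2\sfb\sfc)^{-1}\xi\big\rangle
 =\frac2\pi\int_0^\infty\frac{\nu^3y^2c_t\,dt}{(\nu^2+t^2)^2(1-y^2b(t)c_t)} .
\]
Subtracting this from $1=\frac2\pi\int_0^\infty\nu(\nu^2+t^2)^{-1}dt$, we find
\begin{equation}\label{eta}
 1-\eta(y)=\frac{2\nu}\pi\int_0^\infty\frac{1-y^2c_t}{\nu^2+t^2(1-y^2c_t)}\,dt .
\end{equation}
So \eqref{QPhi} says that $\eta(y)=1$.

The function $\eta$ is continuous and strictly increasing on $[0,Q_E)$. The product $b(t)c_t$ attains its maximum at some $t_0\in(0,\infty)$, and this maximum lies in $(0,c_0)$. Thus $Q<Q_E<\infty$. Since $Q^2c_t<1$ for $t>0$, \eqref{eta} gives $\eta(Q)<1$. Finally, $1-Q_E^2b(t)c_t=O((t-t_0)^2)$, so $\eta(y)\to\infty$ as $y\uparrow Q_E$ by monotone convergence. Hence $\eta(y)=1$ has exactly one solution, and it lies in $(Q,Q_E)$.
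\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PF}]
Let $\nu_1$ be the smallest of the $\nu_j$, so that $b_j\le b_1$ for all $j$. The inequalities $Q<Q_\Phi<Q_E<\infty$ were obtained in Lemma \ref{lem:imag} and its proof.

(1) The range of $b_j(t)c_t$ on $t\ge0$ is $[0,Q_{E,j}^{-2}]$. So Lemma \ref{lem:reduce} gives the stated form of $U_E$. Every disc centered at $0$ has connected intersection with $U_E$. The radius therefore follows from Theorem \ref{thm:E}, as in the proof of Theorem \ref{thm:linear}.

(2) For $z=x+iy$ we have $\Re(Z\sfb_jZ)=x^2\sfb_j-y^2\sigma\sfb_j\sigma\ge-y^2\sigma\sfb_1\sigma$. Hence, by Lemma \ref{lem:imag},
\[
 \Re\MM_j(z)\ge\MM_1(i|y|)\gg0\qquad\text{if }|y|<Q_\Phi .
\]
By Lemma \ref{lem:reduce}, the strip does not meet $\Sigma$. On the other hand $iQ_\Phi\in\Sigma$, because $\MM_1(iQ_\Phi)$ is not invertible. Now apply Theorem \ref{thm:main} and Corollary \ref{cor:main} with $z_0=0$.
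\end{proof}

\begin{Example}
The gap between the two radii is already visible with a single photon mode. Take $\sH=\CC^2$, $T=1$ and $F(z)=\left(\begin{smallmatrix}0&z\\z&z^2\end{smallmatrix}\right)$, so that $Q=1$. Then
\[
 G(z)=\frac1{\sqrt{4+z^2}}\begin{pmatrix}2&z\\z&2+z^2\end{pmatrix},\qquad E(z)=\tfrac12\sqrt{4+z^2}-1 .
\]
The radius for $E$ is $2$. However, $\Re G(iy)=(4-y^2)^{-1/2}\diag(2,2-y^2)$ loses positivity at $y=\sqrt2$. This is the solution of \eqref{QPhi} for $\nu_j=1$ and $c_t=(1+t^2)^{-1}$.
\end{Example}

The whole set $\Sigma$ can be written down as well. For $z=|z|e^{i\theta}$ with $0<\theta<\pi/2$, put $\vartheta_j(t)=\arg(1+z^2b_j(t)c_t)\in[0,2\theta)$ and
\[
 \alpha_j(z)=\frac{\nu_j}\pi\int_0^\infty\frac{\vartheta_j(t)}{t^2+\nu_j^2}\,dt,\qquad
 \beta_j(z)=\frac{\nu_j}\pi\int_0^\infty\frac{\vartheta_j(t)}{t^2}\,dt .
\]
Note that $0<\alpha_j(z)<\theta$.

\begin{Theorem}\label{thm:Sigma}
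For the Hamiltonian \eqref{PF}, the set $\Sigma$ is symmetric with respect to both axes and does not meet $\RR$. On the positive imaginary axis it consists of the points $iQ_{\Phi,j}$ and the ray $\{iy\mid y\ge Q_E\}$. A point $z$ of the open first quadrant belongs to $\Sigma$ if and only if
\begin{equation}\label{boundary}
 \beta_j(z)\tan\big(\theta-\alpha_j(z)\big)=1\qquad\text{for some }j .
\end{equation}
The maximal domain of the ground state is the component of $\CC\setminus\Sigma$ that contains $0$.
\end{Theorem}
\begin{proof}
We have $\MM_j(-z)=\MM_j(z)$ and $\MM_j(\bar z)=\MM_j(z)^*$, which gives the symmetry. The statements about the axes follow from Theorem \ref{thm:PF} and Lemmas \ref{lem:B}, \ref{lem:reduce} and \ref{lem:imag}. The criterion \eqref{boundary} follows from Lemmas \ref{lem:reduce} and \ref{lem:WH}. The last statement is Corollary \ref{cor:main}.
\end{proof}

\subsection{The translation-invariant Pauli--Fierz model}
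Set $\kappa_j=0$ in \eqref{PF} and consider the fiber at zero total momentum. By \cite[Section 5.3]{IIMS}, we then have $T=\hbar c|k|$ and $F(z)=z^2F_0$, where $F_0=\sum_j\kb{\tau_j}{\tau_j}$. The operator $F_0$ is $Q^{-2}$ times a projection. Theorem \ref{thm:linear}, applied in the variable $z^2$, gives the following.

\begin{Corollary}
For this fiber, $U_E=U_\Phi=\CC\setminus\{iy\mid y\in\RR,\ |y|\ge Q\}$. The ground state cannot be continued to any point of the two slits.
\end{Corollary}

Holomorphy on this slit plane was known for the energy \cite[Theorem 5.15]{IIMS}. For the ground state it was known on the smaller region $\Re z^2>-Q^2$ \cite[Theorem 5.13]{IIMS}.

\appendix
\section{A Wiener--Hopf computation}\label{app}
We use the classical factorization method for paired operators \cite{GK}.

\begin{Lemma}\label{lem:WH}
Let $z=|z|e^{i\theta}$ with $0<\theta<\pi/2$. Then $\MM_j(z)$ fails to be invertible if and only if $\beta_j(z)\tan(\theta-\alpha_j(z))=1$.
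\end{Lemma}
\begin{proof}
We drop $j$ and rescale $s$ so that $\nu=1$. Write $\hat w(\zeta)=\int e^{-\zeta s}w(s)\,ds$, with $\zeta=it$ on the imaginary axis. Let $\Pi_\pm$ be the projections onto the Hardy spaces $H^2_\pm$ of the half-planes $\pm\Re\zeta>0$. Then $w_\pm=\Pi_\pm\hat w$ is the transform of $1_{\pm s>0}w$. We extend $c_t$ and $\vartheta$ evenly in $t$ and put $D=1+z^2bc$, where $b=\zeta^2/(\zeta^2-1)$. The function $D$ is bounded and bounded away from zero.

\emph{Step 1: factorization.} We have $bc=O(\min\{t^2,t^{-2}\})$ and $|\partial_t(bc)|\le4bc/|t|$. So $\vartheta=O(\min\{t^2,t^{-2}\})$, and $\vartheta,\partial_t\vartheta\in L^2$. In particular $\vartheta$ is the transform of an integrable function. Hence the functions
\[
 \Lambda_\pm=\pm\Pi_\pm(2i\vartheta),\qquad\phi_\pm=e^{\Lambda_\pm},\qquad\phi_\pm^{-1}
\]
belong to $H^\infty_\pm$. They satisfy $D/\bar D=\phi_+/\phi_-$, and Cauchy's formula gives $\phi_\pm(\pm1)=e^{\pm2i\alpha}$.

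The function $\gamma=2i\vartheta/\zeta^2$ is the transform of an even function $f$ with $f,f',f''\in L^2$. We have $f(0)=-2i\beta$ and $f'(0)=0$. Integration by parts on each half-line yields
\[
 \Lambda_\pm=\pm\zeta\,\Pi_\pm(\zeta\gamma)=2i\beta\zeta\pm\zeta^2\,\Pi_\pm\gamma .
\]
Since $\zeta\gamma\in L^2\cap L^4$, we have $\Lambda_\pm/\zeta\in H^2_\pm\cap H^4_\pm$. The functions $(e^{\Lambda_\pm}-1)/\Lambda_\pm$ and $(e^{\Lambda_\pm}-1-\Lambda_\pm)/\Lambda_\pm^2$ are bounded and holomorphic. It follows that
\begin{equation}\label{ph}
 p_\pm=\frac{\phi_\pm-1}\zeta\in H^2_\pm,\qquad h_\pm=\frac{\phi_\pm-1-2i\beta\zeta}{\zeta^2}\in H^2_\pm .
\end{equation}

\emph{Step 2: reduction to two unknowns.} It suffices to study
\[
 1+\sfc Z\sfb Z=(1+\sfc\sfb Z^2)+\sfc\,[\sfa,Z]Z .
\]
After the transform, the first summand is $D\Pi_++\bar D\Pi_-=\bar D\phi_-^{-1}(\phi_+\Pi_++\phi_-\Pi_-)$, which is invertible. The second has rank at most two, because the kernel of $\sfa$ shows that the transform of $[\sfa,Z]Zw$ is
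\[
 \frac{z-\bar z}2\left(\frac{z\,w_+(1)}{1-\zeta}-\frac{\bar z\,w_-(-1)}{1+\zeta}\right).
\]
So $1+\sfc Z\sfb Z$ is invertible if and only if it is injective.

Define $u,v\in\CC$ by
\begin{equation}\label{uv}
 w_+(1)=(1+e^{-2i\theta})u,\qquad w_-(-1)=-(1+e^{2i\theta})v,
\end{equation}
and put $\ell(\zeta)=\frac12(u+v)+\frac12(u-v)\zeta$. Since $(z^2-\bar z^2)bc=D-\bar D$, the equation $(1+\sfc Z\sfb Z)w=0$ reads $Dw_++\bar Dw_-=(D-\bar D)\ell/\zeta^2$. Multiplying by $\phi_-/\bar D$, we obtain the equivalent equation
\[
 \phi_+w_++\phi_-w_-=(\phi_+-\phi_-)\,\ell/\zeta^2 .
\]
By \eqref{ph}, for given $(u,v)$ its unique solution is
\begin{equation}\label{wpm}
 \phi_\pm w_\pm=\pm\big(\tfrac12(u+v)h_\pm+\tfrac12(u-v)p_\pm\big).
\end{equation}

\emph{Step 3: consistency.} The kernel is non-trivial exactly when \eqref{wpm} is compatible with \eqref{uv} for some $(u,v)\ne(0,0)$. Put $\psi=\theta-\alpha\in(0,\pi/2)$. Evaluating \eqref{wpm} at $\zeta=\pm1$ gives
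\[
 (1+e^{-2i\psi})u+i\beta(u+v)=0,\qquad(1+e^{2i\psi})v-i\beta(u+v)=0 .
\]
The determinant of this system is
\[
 |1+e^{-2i\psi}+i\beta|^2-\beta^2=4\cos\psi\,(\cos\psi-\beta\sin\psi).
\]
It vanishes if and only if $\beta\tan\psi=1$.
\end{proof}

\end{document}
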